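# Semidefinite Relaxation of Generalized Procrustes Analysis: Tightness and Optimal Noise Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized Procrustes analysis aligns $n$ noisy, rotated copies of a cloud of $m$ points in $\mathbb R^d$. Its maximum likelihood estimator solves a nonconvex program, and Bandeira, Khoo and Singer asked when the semidefinite relaxation returns this estimator exactly. We determine the threshold under Gaussian noise. Let $s$ be the smallest singular value of the cloud divided by the noise level, and let $\ell=d+\log(m\wedge n)+\log\log n$. The relaxation is tight with high probability once $s^2\ge C(\ell+\sqrt{m\ell/n})$, whatever the condition number of the cloud. For $m\ge 2d$, only the constant can be improved. For a fixed cloud and $n\to\infty$, the transition occurs exactly at $s^2\sim2\log\log n$. As a by-product, we remove a factor $\sqrt d$ from the known tightness condition for orthogonal group synchronization.

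## 1 Introduction

Generalized Procrustes analysis (Gower, 1975) recovers a configuration of points from several copies, each recorded in its own unknown frame. It is used in shape analysis, psychometrics and point cloud registration, and it is closely related to canonical correlation analysis (CCA) for more than two sets of variables.

The least squares problem behind it is nonconvex. Bandeira, Khoo and Singer (2014) observed that its semidefinite relaxation often solves it exactly, even though noise prevents exact recovery of the frames. They posed the explanation as an open problem. We address two questions. How much noise does exactness tolerate? Which features of the configuration determine that amount?

### 1.1 The model and its relaxation

Let $n\ge3$ and $m>d\ge1$. We observe
$$A_i=O_iA+\sigma W_i\in\mathbb R^{d\times m},\qquad i=1,\dots,n.$$
The template $A$ and the orthogonal matrices $O_i\in\mathcal O(d)$ are unknown, and all entries of the $W_i$ are independent $N(0,1)$. Unknown translations can be removed by centering, which replaces $m$ by $m-1$. The signal-to-noise ratio is
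$$s=s_{\min}(A)/\sigma,$$
where $s_{\min}$ denotes the smallest singular value.

The maximum likelihood estimator minimizes $\sum_i\|M-A_i^\top G_i\|_F^2$ over $M\in\mathbb R^{m\times d}$ and $G_i\in\mathcal O(d)$. Stack the $A_i$ into $D\in\mathbb R^{nd\times m}$ and the $G_i$ into $G\in\mathbb R^{nd\times d}$, and put $K=DD^\top/n$. Then $M=D^\top G/n$, and $G$ solves
$$\max\{\langle K,GG^\top\rangle: G\in\mathcal O(d)^n\}.\tag{1.1}$$
The semidefinite relaxation is
$$\max\{\langle K,\Pi\rangle:\Pi\succeq0,\ \Pi_{ii}=I_d\text{ for all }i\}.\tag{1.2}$$
It is **tight** if the two maxima agree. It is **uniquely tight** if, in addition, (1.2) has only one solution.

### 1.2 The dual certificate

We use the following standard criterion.

**Proposition 1.1.** *Let $K$ be any symmetric matrix and let $G$ solve (1.1). Put $\Lambda_i=(KG)_iG_i^\top$ and $\Lambda=\operatorname{diag}(\Lambda_i)$.*

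1. *Each $\Lambda_i$ is symmetric, and $\Lambda_i\succeq K_{ii}$.*
2. *The relaxation is tight if and only if $\Lambda\succeq K$. It is uniquely tight if also $\dim\ker(\Lambda-K)=d$.*
3. *Let $K=DD^\top/n$, with every $A_i$ of rank $d$. Then $\Lambda_iG_i=A_iM$. The relaxation is uniquely tight if the $(d+1)$th largest eigenvalue of*
$$\bar R=\frac1n\sum_iA_i^\top\Lambda_i^{-1}A_i$$
*is less than $1$.*

### 1.3 Uniform guarantees and optimal thresholds

Earlier proofs of tightness keep every $\Lambda_i$ far from singular, which requires $s^2\gtrsim\log n$. However, $\bar R$ involves only an average of the inverses. For a fixed template these inverses have tails of order $e^{-s^2/2}/x$, so their heavy part averages to about $e^{-s^2/2}\log n$. This suggests the threshold $s^2=2\log\log n$. We prove it, together with a bound that is uniform over all dimensions and templates.

### 1.4 Notation and organization

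We write $\|\cdot\|$, $\|\cdot\|_F$ and $|\cdot|$ for the operator, Frobenius and Euclidean norms. The symbol $\circ$ is the Hadamard product, and $\phi$ is the standard normal density. The set $\mathcal O(p,q)$ consists of the $p\times q$ matrices with orthonormal columns. For matrices with $d$ columns,
$$\operatorname{dist}(Y,Y')=\min_{Q\in\mathcal O(d)}\|Y-Y'Q\|_F.$$
Positive constants $c,C$ are universal unless they carry a parameter as a subscript, and they may change between lines. Optimizers are chosen measurably.

Section 2 states the results and Section 3 compares them with earlier work. Sections 4–6 contain the proofs.

## 2 Theory

Throughout, $\ell=d+\log(m\wedge n)+\log\log n$.

**Theorem 2.1 (Upper bound).** *There is a universal constant $C$ such that, for every template with*
$$s^2\ge C\Big(\ell+\sqrt{m\ell/n}\Big),$$
*the relaxation is uniquely tight with probability at least $1-Ce^{-\ell}$.*

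**Theorem 2.2 (Lower bound).** *There is a universal constant $c$ with the following property. For any sequences $d=d_n$ and $m=m_n\ge2d_n$, there are templates with*
$$s^2\ge c\Big(\ell+\sqrt{m\ell/n}\Big)$$
*for which $\mathbb P(\text{tight})\to0$ as $n\to\infty$.*

Let $s_*(n,m,d)$ be the infimum of those $x$ for which every template with $s\ge x$ has $\mathbb P(\text{tight})\ge1/2$. The two theorems determine its order.

**Corollary 2.3.** *For all $n$ above a universal constant and all $m\ge2d$,*
$$s_*^2(n,m,d)\asymp\ell+\sqrt{m\ell/n}.$$

For a fixed template we also obtain the constant.

**Theorem 2.4 (Sharp threshold).** *Fix $m>d\ge1$ and $A$ of rank $d$, and let $\sigma$ depend on $n$. As $n\to\infty$:*

1. *if $\liminf s^2/\log\log n>2$, then $\mathbb P(\text{uniquely tight})\to1$;*
2. *if $\limsup s^2/\log\log n<2$, then $\mathbb P(\text{tight})\to0$.*

In particular, every fixed positive noise level eventually destroys tightness.

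In orthogonal group synchronization, the symmetric matrix $K$ has blocks $K_{ij}=O_iO_j^\top+\tau\Xi_{ij}$ for $i<j$, with independent standard Gaussian matrices $\Xi_{ij}$. Its diagonal blocks play no role.

**Corollary 2.5.** *If $0<\tau\le c\sqrt{n/(d+\log n)}$, the relaxation of the synchronization problem is uniquely tight with probability at least $1-Ce^{-d}/n$.*

## 3 Related Work and Our Contributions

Bandeira, Boumal and Singer (2017) proved tightness for phase synchronization, and Zhong and Boumal (2018) extended its range to $\tau\lesssim\sqrt{n/\log n}$. Won, Zhang and Zhou (2022) studied trace-sum programs that include multi-set CCA. To our knowledge, the strongest guarantees for the two Gaussian models considered here are those of Ling (2022, 2023). We quote them in simplified form and do not use them in the proofs.

### 3.1 Sharper upper bounds

Let $\kappa$ be the condition number of $A$.

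| Setting | Ling (2022, 2023) | This paper |
|---|---|---|
| Procrustes | $s^2\gtrsim\kappa^{O(1)}d\,(d+\log n+m/n)$ | $s^2\gtrsim\ell+\sqrt{m\ell/n}$ |
| Fixed template | $s^2\gtrsim\log n$ | $s^2\ge(2+\eta)\log\log n$, any $\eta>0$ |
| Synchronization | $\tau^2\lesssim n/(d(d+\log n))$ | $\tau^2\lesssim n/(d+\log n)$ |

**Example 1: many clouds.** Let $d=1$, so that the model is a mixture of two Gaussians. Exact recovery of the signs requires $s^2\gtrsim\log n+\sqrt{m\log n/n}$ (Chen and Yang, 2021; Ndaoud, 2022). For fixed $m$, Theorem 2.4 shows that the relaxation computes the maximum likelihood estimator far below this level.

**Example 2: large, elongated clouds.** Let $d=3$ and $m=n^2$. The earlier condition is $s^2\gtrsim\kappa^{O(1)}n$, while Theorem 2.1 needs only $s^2\gtrsim\sqrt{n\log n}$.

### 3.2 Lower bounds for tightness

Lower bounds for estimation do not rule out tightness, because a relaxation can compute an inaccurate estimator exactly. Theorems 2.2 and 2.4 rule out tightness itself. Theorem 2.4 applies to every fixed template, whereas Theorem 2.2 concerns the worst template. We do not determine the threshold for each individual template of growing size, nor for growing $d$ with $m<2d$.

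### 3.3 Proof techniques and their origins

Our starting point is the method of Ma and Li (2016) for sample CCA. They pass to a standard form, turn the estimating equations into a Sylvester equation, and solve it entrywise. A norm bound for the resulting Hadamard multiplier then preserves spectral weights that ordinary matrix inequalities lose. We apply this method to the Procrustes estimating equations in Lemma 5.1. It removes $\kappa$, and both of our tightness arguments rest on it. The conclusion of that lemma is also a form of the monotonicity of the matrix geometric mean (Ando, 1979).

Leave-one-out analysis was brought to these problems by Zhong and Boumal, and Ling applied it to whole blocks. We leave out one direction within a block and then use a covering argument, which removes the extra factor $d$. A second argument, Step 3 of Proposition 5.4, handles nearly singular clouds.

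Lemma 5.5 is related to the variance inequality of Chewi et al. (2020). Lemma 5.6 is a weighted version of the small-ball argument of Sankar, Spielman and Teng (2006).

## 4 Proof of Proposition 1.1

The block $G_i$ maximizes $\langle G_i,\sum_{j\ne i}K_{ij}G_j\rangle$ over $\mathcal O(d)$. Hence $(\sum_{j\ne i}K_{ij}G_j)G_i^\top$ is symmetric and positive semidefinite, which proves part 1.

The dual of (1.2) minimizes $\operatorname{tr}\Lambda'$ over block-diagonal $\Lambda'\succeq K$, and both programs are strictly feasible. So $GG^\top$ is optimal exactly when some feasible $\Lambda'$ satisfies $(\Lambda'-K)G=0$, and this equation forces $\Lambda'=\Lambda$. If the kernel has dimension $d$, every solution has the form $GQG^\top$. Its first diagonal block gives $Q=I$. This proves part 2.

In part 3, $(KG)_i=A_iM$ and $\Lambda_i\succeq A_iA_i^\top/n\succ0$. Thus $M$ has rank $d$, and $\bar RM=M$. Under the hypothesis, the largest eigenvalue of $\bar R$ is therefore $1$, with multiplicity $d$. The matrix $\Lambda^{-1/2}K\Lambda^{-1/2}$ has the same nonzero eigenvalues, so part 2 applies. ∎

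## 5 Proof of Upper Bound

### 5.1 Orthogonal invariance

Tightness is unchanged if we rescale the data, rotate each $A_i$ on the left, or rotate all of them together on the right. From now on we may assume the standard form
$$\sigma=1,\qquad O_i=I,\qquad A=[S,0],$$
where $S$ is diagonal with smallest diagonal entry $S_{dd}=s$. Put $k=m-d$ and write
$$W_i=[Z_i,N_i],\qquad A_i=[B_i,N_i],\qquad B_i=S+Z_i.$$
Let $B$, $N$ and $W$ be the stacked matrices.

### 5.2 Estimating equations

We will meet equations $\Lambda_iG_i=B_iF_i$ with $\Lambda_i\succeq0$ and $B_i$ invertible. In the variables
$$X_i=B_i^\top G_i,\qquad T_i=B_i^{-1}\Lambda_iB_i^{-\top},$$
they give
$$T_iX_i=F_i,\qquad T_i(B_i^\top B_i)T_i=F_iF_i^\top.\tag{5.1}$$
For positive definite matrices, write $\Sigma\approx_a\Sigma'$ if $e^{-a}\Sigma\preceq\Sigma'\preceq e^a\Sigma$. The next two lemmas control $T_i$ with no dependence on $\kappa$ or $d$. Their proofs are in Section 5.7.

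**Lemma 5.1.** *Let $T(\Sigma,\Gamma)$ be the positive definite solution of $T\Sigma T=\Gamma$. If $\Sigma\approx_a\Sigma'$ and $\Gamma\approx_a\Gamma'$, then $T(\Sigma,\Gamma)\approx_aT(\Sigma',\Gamma')$.*

**Lemma 5.2.** *Let (5.1) hold for a finite family of indices, and suppose the average $\bar X$ of the $X_i$ is invertible. Suppose that $\|Z_i\|\le\delta s$ and $\|F_i-\bar X\|\le\delta s_{\min}(\bar X)$ for all $i$, where $\delta\le c$. Then*
$$\max_i\|T_i-I\|\le C\delta,\qquad s_{\min}(\bar X)\ge(1-C\delta)s.$$

### 5.3 Tightness when no cloud is nearly singular

**Proposition 5.3.** *Let $\bar d=d+\log n$. If $s^2\ge C(\bar d+\sqrt{m\bar d/n})$, the relaxation is uniquely tight with probability at least $1-Ce^{-\bar d}$.*

*Proof.* Fix a small universal $\epsilon>0$. For $t\in\{0,\frac1{nd},\frac2{nd},\dots,1\}$ put
$$\Delta=\tfrac1n(NN^\top-kI)+\epsilon s^2I,\qquad K_t=\tfrac1nBB^\top+t\Delta.$$
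Since $K_1-K$ is a multiple of $I$, it suffices to treat $K_1$.

**Step 1. Concentration.** Take a $1/2$-net of the unit sphere of $\mathbb R^d$ with at most $5^d$ points. Let $e$ range over the vectors in $\mathbb R^{nd}$ that have a net point in one block and zeros elsewhere. Put
$$N^e=(I-ee^\top)N,\qquad y_e=\tfrac1nN^eN^\top e=(I-ee^\top)\Delta e.$$
Let $G^{e,t}$ solve (1.1) for $K^e_t=(BB^\top+tN^eN^{e\top})/n$.

The vector $N^\top e$ is standard Gaussian and independent of $(B,N^e)$. Conditionally on the latter, $(G^{e,t})^\top y_e$ is a centered Gaussian vector in $\mathbb R^d$ with covariance at most $(\|N^e\|^2/n)I$. There are at most $5^dn(nd+1)$ pairs $(e,t)$. Lemma 5.7 and a union bound show that, with probability at least $1-Ce^{-\bar d}$,
$$\max_i\|Z_i\|\le\epsilon s,\qquad 0\preceq\Delta\preceq2\epsilon s^2I,$$
$$\max_{e,t}|(G^{e,t})^\top y_e|\le C\sqrt{\bar d}\,\big(\sqrt d+\sqrt{k/n}\big)\le\epsilon s^2.$$
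We work on this event.

Let $G$ solve (1.1) for $K_t$. Its multipliers are positive semidefinite, and (5.1) holds with
$$F_i=\bar X+tB_i^{-1}(\Delta G)_i.\tag{5.2}$$
Call $t$ *stable* if $\max_i\|T_i-I\|\le1/10$. At $t=0$ we have $\Lambda_i\succeq B_iB_i^\top/n\succ0$, so $\bar X$ is invertible. Lemma 5.2 shows that $0$ is stable.

**Step 2. Stability gives a certificate.** Let $t$ be stable. Put $\mathbf B=\operatorname{diag}(B_i)$, and let $J$ be the rank-$d$ projector with all blocks equal to $I/n$. Then
$$\mathbf B^{-1}(\Lambda-K_t)\mathbf B^{-\top}=\operatorname{diag}(T_i)-t\mathbf B^{-1}\Delta\mathbf B^{-\top}-J\succeq\tfrac12I-J.$$
This matrix has at most $d$ eigenvalues below $1/2$, and it annihilates $\mathbf B^\top G$. Hence it is positive semidefinite with a $d$-dimensional kernel, and the relaxation for $K_t$ is uniquely tight.

For $G'\in\mathcal O(d)^n$ we also obtain
$$\langle K_t,GG^\top-G'G'^\top\rangle=\langle\Lambda-K_t,G'G'^\top\rangle\ge\tfrac12\min_{Q\in\mathbb R^{d\times d}}\|\mathbf B^\top(G'-GQ)\|_F^2\ge\tfrac{s^2}5\operatorname{dist}(G,G')^2.\tag{5.3}$$
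For the last inequality, let $\gamma_a\le n$ be the singular values of $G^\top G'$. Then
$$\min_Q\|G'-GQ\|_F^2=nd-\tfrac1n\textstyle\sum_a\gamma_a^2\ge nd-\sum_a\gamma_a=\tfrac12\operatorname{dist}(G,G')^2.$$

**Step 3. Leaving out one direction.** Let $t$ be stable. Rotate $G'=G^{e,t}$ on the right so that $r=\|G-G'\|_F=\operatorname{dist}(G,G')$. On $\mathcal O(d)^n$, the objectives for $K_t$ and $K_t^e$ differ by a constant plus $2t\,e^\top GG^\top y_e$. The optimality of $G'$ and (5.3) give
$$\tfrac{s^2}5r^2\le2\big|e^\top G(G-G')^\top y_e+e^\top(G-G')G'^\top y_e\big|\le6\epsilon s^2r.$$
Here we used $|G^\top e|=1$ and $|y_e|\le2\epsilon s^2$. So $r\le30\epsilon$, and
$$|G^\top\Delta e|\le|e^\top\Delta e|+|G'^\top y_e|+r|y_e|\le4\epsilon s^2.$$
Passing from the net to the sphere yields
$$\max_i\|(\Delta G)_i\|\le8\epsilon s^2.\tag{5.4}$$
Together with (5.1) and (5.2), this gives $s_{\min}(\bar X)\ge0.8s$.

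**Step 4. Induction.** Let $t<1$ be stable, and let $G'$ be the maximizer at $t+1/(nd)$. The left side of (5.3) is at most $\langle\Delta,G'G'^\top\rangle/(nd)\le2\epsilon s^2$. So some $Q$ satisfies
$$\|\mathbf B^\top(G'-GQ)\|_F\le2\sqrt\epsilon\,s,\qquad\|G'-GQ\|_F\le3\sqrt\epsilon.$$
The first block shows that the singular values of $Q$ are within $3\sqrt\epsilon$ of $1$. Also $\|\bar X'-\bar XQ\|\le2\sqrt\epsilon\,s$, so $s_{\min}(\bar X')\ge s/2$. By (5.4), $\max_i\|(\Delta G')_i\|\le10\epsilon s^2$.

Lemma 5.2 with $\delta=22\epsilon$ now shows that $t+1/(nd)$ is stable. Thus $1$ is stable, and Step 2 finishes the proof. ∎

### 5.4 Tightness in the presence of nearly singular clouds

**Proposition 5.4.** *Let $\eta\in(0,1)$ and $n\ge m^8$. Suppose that*
$$s^2\ge2(1+\eta)\log\log n\qquad\text{and}\qquad s^2\ge C_\eta(d+\log m).$$
*Then the relaxation is uniquely tight with probability at least $1-2n^{-1/2}-e^{-c_\eta s^2}$.*

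*Proof.* Let $\epsilon$ be a small universal multiple of $\eta$. We take $C_\eta$ large in terms of $\epsilon$.

For $M\in\mathbb R^{m\times d}$ put $f_i(M)=\operatorname{dist}(M,A_i^\top)^2$. A polar decomposition $A_iM=\Lambda_iG_i$ gives $f_i(M)=\|M-A_i^\top G_i\|_F^2$. Define
$$t_i(M)=\min\{|M^\top v|:v\in\operatorname{range}(A_i^\top),\ |v|=1\}.$$
This function is $1$-Lipschitz with respect to $\operatorname{dist}$. When it is positive, put $R_i(M)=A_i^\top\Lambda_i^{-1}A_i$.

We have $R_i(M)M=A_i^\top G_i$. A top unit eigenvector $v$ of $R_i(M)$ therefore satisfies $\|R_i(M)\|\,M^\top v=(A_i^\top G_i)^\top v$, so
$$\|R_i(M)\|\le1+\sqrt{f_i(M)}\big/t_i(M).\tag{5.5}$$

Let $\widehat M$ minimize $\sum_if_i$, and let $\widehat M^j$ minimize $\sum_{i\ne j}f_i$. Note that $\widehat M^j$ is independent of $A_j$. The polar factors at $\widehat M$ solve (1.1), and $\widehat M=D^\top G/n$.

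**Step 1. Localization.** Call $i$ *good* if $\|Z_i\|\le\epsilon s$ and $\|W_i\|_F\le ms$. Let $\mathcal B$ be the set of the remaining indices, and put $\omega_i=\|W_i\|_F+ms$. Let $(G_i^0)$ maximize $\|\sum_{i\notin\mathcal B}B_i^\top G_i\|_F$. We work on the event
$$\frac1n\sum_{i\in\mathcal B}\omega_i^2\le\frac1{ms},\qquad\Big\|\frac1n\sum_{i\notin\mathcal B}N_i^\top G_i^0\Big\|_F\le\frac1m,\qquad\|N\|^2\le9nd.\tag{5.6}$$

By Lemma 5.7, $\mathbb P(i\in\mathcal B)\le2e^{-\epsilon^2s^2/8}$. The Cauchy–Schwarz and Markov inequalities show that the first condition fails with probability at most $Cm^3s^3e^{-\epsilon^2s^2/16}$. Changing the sign of any $N_i$ affects neither $\mathcal B$ nor $G^0$. Hence the second quantity has mean square at most $m^2/n$, and that condition fails with probability at most $m^4/n\le n^{-1/2}$. The third fails with probability at most $e^{-n/2}\le n^{-1/2}$.

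Let $X^0$ be the average of $B_i^\top G_i^0$ over the good indices, and put $M^0=\binom{X^0}{0}$. Call $M$ *regular* if $\operatorname{dist}(M,M^0)\le\epsilon s/m$. The next lemma is proved in Section 5.7.

**Lemma 5.5.** *On the event (5.6), let $M$ be regular.*

1. *We have $s_{\min}(M)\ge s/2$ and $f_i(M)\le\omega_i^2$ for all $i$. For good $i$, $\Lambda_i\succeq(s^2/5)I$.*
2. *Let $\mathcal J\subseteq\mathcal B$ satisfy $\frac1n\sum_{i\in\mathcal B\setminus\mathcal J}\|R_i(M)\|\le\frac1{20}$. If $M'=\widehat M$, or $M'=\widehat M^j$ with $j\in\mathcal J$, then*
$$\operatorname{dist}(M,M')\le C\Big\|M-\frac1n\sum_iA_i^\top G_i\Big\|_F+\frac Cn\sum_{i\in\mathcal J}\omega_i.$$

Apply part 2 with $M=M^0$ and $\mathcal J=\mathcal B$. The polar factors of the good indices are the $G_i^0$, so (5.6) bounds the right side by $C/m$. Consequently $\widehat M$ and all $\widehat M^j$ with $j\in\mathcal B$ are regular.

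**Step 2. An average of inverse singular values.** Put
$$t_j^*=t_j(\widehat M^j),\qquad\Omega=\frac1n\sum_{j\in\mathcal B}(1+\omega_j/t_j^*).$$
Let $V^j\in\mathcal O(m,d)$ span the columns of $\widehat M^j$, provided that $\widehat M^j$ has rank $d$ and the last $k$ rows of $V^j$ have operator norm at most $\epsilon$. Otherwise set $V^j=\binom I0$. Then $V^j$ is independent of $A_j$, and the first alternative holds whenever $\widehat M^j$ is regular. Put $\tau_j=s_{\min}(A_jV^j)$.

For a unit vector $u$,
$$|A_j^\top u|\le2|V^{j\top}A^\top u|+\|W_j\|\le2|V^{j\top}A_j^\top u|+3\|W_j\|.$$
For $j\in\mathcal B$ this gives $1/t_j^*\le\frac2s(2+3\omega_j/\tau_j)\le1+\omega_j/\tau_j$. Hence
$$\Omega\le\frac2n\sum_{j\in\mathcal B}\omega_j^2+\frac1n\sum_{j=1}^n\frac{\omega_j^2}{\tau_j}1\{\tau_j\le1\}.\tag{5.7}$$
The following estimate is also proved in Section 5.7.

**Lemma 5.6.** *For $0<t\le1$, we have $\mathbb E[\omega_j^2;\tau_j\le t]\le\vartheta t$, where $\vartheta=e^{-(1-6\epsilon)s^2/2}$.*

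It follows that $\mathbb P(\min_j\tau_j\le1/n)\le\vartheta$. Integration by parts gives
$$\mathbb E[\omega_j^2/\tau_j;\ 1/n<\tau_j\le1]\le\vartheta(1+\log n).$$
So the last term of (5.7) is at most $1/s$ outside an event of probability $\vartheta+s\vartheta(1+\log n)$. This probability is at most $e^{-c_\eta s^2}$, because $\log n\le e^{s^2/(2+2\eta)}$. We may therefore assume that $\Omega\le2/s$.

**Step 3. Restoring the omitted cloud.** Put
$$r_j=\operatorname{dist}(\widehat M,\widehat M^j),\qquad\mathcal J=\{j\in\mathcal B:t_j^*<2r_j\}.$$
For $i\in\mathcal B\setminus\mathcal J$ we have $t_i(\widehat M)\ge t_i^*/2$. By (5.5),
$$\frac1n\sum_{i\in\mathcal B\setminus\mathcal J}\|R_i(\widehat M)\|\le2\Omega.\tag{5.8}$$
Suppose $\mathcal J$ is nonempty, and choose $j\in\mathcal J$ with the largest $r_j$. Then $r_j>0$. Lemma 5.5 at $M=\widehat M$ gives
$$r_j\le\frac Cn\sum_{i\in\mathcal J}\omega_i\le\frac Cn\sum_{i\in\mathcal J}\frac{2r_i\omega_i}{t_i^*}\le2C\Omega\,r_j<r_j.$$
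This is a contradiction, so $\mathcal J$ is empty.

**Step 4. The certificate.** Let $v$ be a unit vector supported on the last $k$ coordinates. Lemma 5.5 and (5.8) give
$$v^\top\bar Rv\le\frac{5\|N\|^2}{ns^2}+2\Omega\le\frac{45d}{s^2}+\frac4s<1.$$
These coordinates span a subspace of codimension $d$. The min-max principle and Proposition 1.1 finish the proof. ∎

### 5.5 Upper bounds on the thresholds

*Proof of Theorem 2.1.* If $\log n\le8\ell$, then $\ell/2\le\bar d\le9\ell$, and Proposition 5.3 applies. Enlarging the constants in its Step 1 reduces the failure probability to $Ce^{-2\bar d}\le Ce^{-\ell}$. Otherwise $m<n$ and $n\ge e^{8\ell}\ge m^8$, and Proposition 5.4 applies with $\eta=1/2$. ∎

Part 1 of Theorem 2.4 follows directly from Proposition 5.4.

*Proof of Corollary 2.5.* Fix $n$ and $d$, take $A=s[I,0]$ with $s^2=\sqrt m/\tau$, and let $m\to\infty$. Proposition 5.3 applies for all large $m$. By the central limit theorem, $(A_iA_j^\top/s^2)_{i<j}$ converges in law to the synchronization data.

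Tightness is the equality of two continuous functions of these blocks, so it is a closed condition. The portmanteau theorem transfers the probability bound. Finally, the value of (1.2) is convex in the off-diagonal blocks, and every solution supplies a subgradient. A convex function is differentiable almost everywhere, so the solution is almost surely unique. ∎

### 5.6 Supporting lemmas

**Lemma 5.7** (Davidson and Szarek, 2001). *Let $Y$ be a $p\times q$ standard Gaussian matrix and let $x>0$. Each of the bounds*
$$\|Y\|\le\sqrt p+\sqrt q+x,\qquad\|Y\|_F\le\sqrt{pq}+x$$
*fails with probability at most $e^{-x^2/2}$. With probability at least $1-2e^{-x^2/2}$,*
$$\|YY^\top-qI\|\le2\sqrt q(\sqrt p+x)+(\sqrt p+x)^2.$$

**Lemma 5.8** (Horn, 1995; see also Ma and Li, 2016). *For positive numbers $\alpha_a$ and any square matrix $\Xi$,*
$$\Big\|\Big[\frac{\sqrt{\alpha_a\alpha_b}}{\alpha_a+\alpha_b}\Big]\circ\Xi\Big\|\le\frac12\|\Xi\|.$$

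### 5.7 Proofs of key lemmas

#### Proof of Lemma 5.1

For $0\le\theta\le1$ put $\Sigma_\theta=\Sigma^{1/2}(\Sigma^{-1/2}\Sigma'\Sigma^{-1/2})^\theta\Sigma^{1/2}$, and define $\Gamma_\theta$ in the same way. Drop the subscript. Then $\pm\dot\Sigma\preceq a\Sigma$ and $\pm\dot\Gamma\preceq a\Gamma$.

The solution $T=\Sigma^{-1/2}(\Sigma^{1/2}\Gamma\Sigma^{1/2})^{1/2}\Sigma^{-1/2}$ is smooth in $\theta$. It satisfies the Sylvester equation
$$\dot T\Sigma T+T\Sigma\dot T=\dot\Gamma-T\dot\Sigma T,$$
whose right side lies between $-2a\Gamma$ and $2a\Gamma$. Put
$$Y=T^{-1/2}\dot TT^{-1/2},\qquad H=T^{1/2}\Sigma T^{1/2}=T^{-1/2}\Gamma T^{-1/2}.$$
Then $YH+HY=H^{1/2}\Xi H^{1/2}$ for some $\Xi$ with $\|\Xi\|\le2a$.

In an eigenbasis of $H$, the solution $Y$ is the Hadamard product in Lemma 5.8, with the eigenvalues of $H$ as weights. Hence $\|Y\|\le a$, that is, $\pm\dot T\preceq aT$. Integrating the derivative of $\log v^\top Tv$ for each $v\ne0$ proves the claim. ∎

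#### Proof of Lemma 5.2

Each $F_i$ is invertible, so $T_i\succ0$. For $v\ne0$, the ratios $|B_iv|/|Sv|$ and $|F_i^\top v|/|\bar X^\top v|$ lie in $[1-\delta,1+\delta]$. By (5.1) and Lemma 5.1, $T_i\approx_{C\delta}T_j$ for all $i,j$. So $T_i^{-1}\approx_{C\delta}P$, where $P$ is the average of the $T_i^{-1}$.

Averaging $X_i=T_i^{-1}F_i$ shows that $I-P$ is the average of $T_i^{-1}(F_i-\bar X)\bar X^{-1}$. Hence $\|I-P\|\le2\delta\|P\|$. This gives $\|P-I\|\le C\delta$, and then $\|T_i-I\|\le C\delta$. Finally,
$$(1+\delta)s_{\min}(\bar X)\ge s_{\min}(T_iX_i)\ge(1-C\delta)s.\qquad∎$$

#### Proof of Lemma 5.5

*Part 1.* As at $t=0$ in Proposition 5.3, Lemma 5.2 applies to the good indices with $F_i=X^0$. It gives $\|T_i^0-I\|\le C\epsilon$ and $s_{\min}(X^0)\ge0.9s$. Thus $s_{\min}(M)\ge s/2$.

The matrix $X^0$ minimizes the average of $\operatorname{dist}(\cdot,B_i^\top)^2$ over good $i$. At $S$, every term of this average is at most $d\epsilon^2s^2$. So $\operatorname{dist}(X^0,S)\le2\epsilon s\sqrt d$, and the triangle inequality gives $f_i(M)\le\omega_i^2$.

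Rotate $M=\binom{M_1}{M_2}$ so that $\|M-M^0\|_F\le\epsilon s/m$. For good $i$, equation (5.1) holds with $F_i=M_1+B_i^{-1}N_iM_2$, and $\|F_i-X^0\|\le3\epsilon s$. Lemma 5.1 compares $T_i$ with $T_i^0$ and gives $\|T_i-I\|\le C\epsilon$. Therefore, for all $v$,
$$\Big|\binom{X_iv}0-Mv\Big|\le C\epsilon|Mv|,\qquad v^\top G_i^\top\Lambda_iG_iv=\langle X_iv,F_iv\rangle\ge(1-C\epsilon)|Mv|^2.\tag{5.9}$$
The second bound yields $\Lambda_i\succeq(s^2/5)I$.

*Part 2.* Rotate $M'$ so that $H=M'-M$ has norm $h=\|H\|_F=\operatorname{dist}(M,M')$. Let $G_i'$ be polar factors at $M'$, and put $U_i=G_i'-G_i$. Expanding the squares gives
$$\rho_i:=f_i(M')-f_i(M)-2\langle M-A_i^\top G_i,H\rangle=h^2+\operatorname{tr}(U_i^\top\Lambda_iU_i)-2\langle A_i^\top U_i,H\rangle.$$
For $i\in\mathcal J$, the first expression is at least $-4\omega_ih$, since $\sqrt{f_i}$ is $1$-Lipschitz. For $i\in\mathcal B\setminus\mathcal J$, minimizing the second expression over $U_i$ gives $\rho_i\ge-\|R_i(M)\|h^2$.

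For good $i$, put $Q=G_i^\top G_i'$ and $a=\|M(Q-I)\|_F$. The alignment of $M'$ gives $\langle M(Q-I),M'\rangle\le0$. Thus $2\langle M(Q-I),H\rangle$ is at most $a^2$. It is also at most $2ah$, and hence at most $a^2/2+ah$.

Let $H_2$ consist of the last $k$ rows of $H$. Since $\|U_i\|_F\le2a/s$,
$$2\langle N_i^\top U_i,H_2\rangle\le\epsilon a^2+\frac4{\epsilon s^2}\|N_iH_2\|_F^2.$$
Applying (5.9) to the columns of $Q-I$, we obtain
$$\rho_i+\frac4{\epsilon s^2}\|N_iH_2\|_F^2\ge h^2+(\tfrac12-C\epsilon)a^2-(1+C\epsilon)ah\ge0.4h^2.$$
By (5.6), at least $0.9n$ indices are good, and $\frac1n\sum_i\|N_iH_2\|_F^2\le9dh^2$. It follows that $\frac1n\sum_{i\notin\mathcal J}\rho_i\ge h^2/4$.

Now sum over the indices in the objective minimized by $M'$. The sum of $f_i(M')-f_i(M)$ is nonpositive, so
$$\frac{h^2}4\le2h\Big\|M-\frac1n\sum_iA_i^\top G_i\Big\|_F+\frac{6h}n\sum_{i\in\mathcal J}\omega_i.\qquad∎$$

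#### Proof of Lemma 5.6

Condition on $V=V^j$. Then $s_{\min}(AV)\ge s':=(1-\epsilon)s$. The event $\tau_j\le t$ implies $\|W_jV\|\ge s'-1$. It also implies that some row $x_a$ of $A_jV$ satisfies $|\langle x_a,\nu_a\rangle|\le t\sqrt d$, where $\nu_a$ is a unit normal to the other rows.

Fix $a$. Condition on all of $W_j$ except the component $\xi$ of its $a$th row along $V\nu_a$. The last inequality confines the standard normal variable $\xi$ to an interval of length $2t\sqrt d$. As functions of $\xi$, define
$$w=\omega_j^2\,1\{\|W_jV\|\ge s'-1\},\qquad w^*=(\omega_j+1)^2\,1\{\|W_jV\|\ge s'-2\}.$$
We have $w^*(\xi)\ge w(\xi_0)$ whenever $|\xi-\xi_0|\le1$, and this event has probability at least $\phi(\xi_0)$. Hence $\sup(w\phi)\le\mathbb E_\xi w^*$.

Integrating over the interval and summing over $a$ gives
$$\mathbb E[\omega_j^2;\tau_j\le t]\le2d^{3/2}t\,\mathbb Ew^*.$$
By Hölder's inequality and Lemma 5.7,
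$$\mathbb Ew^*\le C_\epsilon m^2s^2\exp\big(-(1-\epsilon)(1-2\epsilon)^2s^2/2\big).$$
The polynomial factors together are at most $e^{\epsilon s^2/2}$, which proves the lemma. ∎

## 6 Lower Bound: Proofs of Theorems 2.2 and 2.4

Each of the three terms in $\ell$ comes from a different obstruction. We first show how to transfer an obstruction to a higher dimension. We continue to take $\sigma=1$ and $O_i=I$.

### 6.1 Reduction of dimension

**Lemma 6.1.** *Let $A'$ be a template of size $d'\times(m-d+d')$ with $d'<d$, and put $A^\theta=\operatorname{diag}(\theta I_{d-d'},A')$. Then*
$$\limsup_{\theta\to\infty}\mathbb P_{A^\theta}(\text{tight})\le\mathbb P_{A'}(\text{tight}).$$

*Proof.* Fix the noise and suppose tightness holds along a sequence $\theta\to\infty$, with solutions $(G,M)$. Split $A_i=[P_i,Q_i]$ and $M^\top=[\bar P,\bar Q]$ after column $d-d'$. The last $d'$ rows of $Q_i$ form an observation $A_i'$ from the smaller model.

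The optimal least squares cost is bounded, so $s_{\min}(\bar P)\ge\theta-O(1)$. Choose $E\in\mathcal O(d,d')$ with $\bar P^\top E=0$. The matrix
$$G_i^\top A_iM=G_i^\top P_i\bar P^\top+G_i^\top Q_i\bar Q^\top$$
is symmetric, and its second term is bounded. Multiplying it and its transpose by $E$ gives $\bar PP_i^\top G_iE=O(1)$. Thus $P_i^\top G_iE\to0$.

Along a subsequence, therefore, $G_iE\to\binom0{G_i'}$ with $G_i'\in\mathcal O(d')$, and
$$Y_i:=E^\top G_i^\top A_i\to[0,G_i'^\top A_i'].$$
Compressing $\Lambda-K\succeq0$ by $\operatorname{diag}(G_iE)$ gives
$$\operatorname{diag}\Big(\sum_jY_iY_j^\top\Big)\succeq[Y_iY_j^\top]_{i,j}.$$
In the limit, this certifies $G'$ for the smaller model. Fatou's lemma completes the proof. ∎

### 6.2 The term $d$

**Proposition 6.2.** *There are universal $c,C_0$ such that $\mathbb P(\text{tight})\to0$ whenever $n,d\to\infty$, $m\ge C_0d$ and $\|A\|^2\le c(d+\sqrt{md/n})$.*

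*Proof.* Put
$$p=nd,\qquad\Theta=p+2\sqrt{pm},\qquad H=(WW^\top-mI)/\Theta.$$
The eigenvector matrix of $H$ can be taken Haar distributed. The conclusions below hold with probability tending to one.

Lemma 5.7 gives $\|H\|\le1+o(1)$. Delete $j=\lfloor p/8\rfloor$ rows of $W$ and apply it again. Interlacing gives $\lambda_{j+1}(H)\le0.95$. Moreover,
$$\|DD^\top-WW^\top\|\le n\|A\|^2+6n\sqrt d\,\|A\|\le7\sqrt c\,\Theta.$$
So it suffices to show that, for $H$, the values of (1.1) and (1.2) differ by a universal multiple of $p$.

**The value of (1.1).** Let $P$ project away from the top $j$ eigenvectors. For fixed $G$, the variable $\|PG\|_F^2/n$ has the law of $\sum_{a\le d}|P_0u_a|^2$. Here $P_0$ is a fixed projector of rank $p-j$, and $(u_a)$ is a uniform orthonormal frame.

Given its predecessors, $u_a$ is uniform on the sphere of a space containing at least $0.85p$ dimensions of the range of $P_0$. The beta distribution of a squared projection then gives conditional probability at most $(C\epsilon)^{0.85p}$ for $|P_0u_a|\le4\epsilon$. If the sum is at most $4\epsilon^2d$, this happens for at least $3d/4$ indices. Hence, for small $\epsilon$,
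$$\mathbb P(\|PG\|_F\le2\epsilon\sqrt p)\le2^d(C\epsilon)^{0.6pd}.$$

The group $\mathcal O(d)$ has an $\epsilon$-net in operator norm of size at most $(C/\epsilon)^{d^2/2}$ (Szarek, 1982). The product net has at most $(C/\epsilon)^{pd/2}$ points. For a small universal $\epsilon$, a union bound gives $\|PG\|_F\ge\epsilon\sqrt p$ for every $G$. So the value of (1.1) is at most $(1-\epsilon^2/25)p$.

**The value of (1.2).** Pass to a subsequence on which $(m\wedge p)/(m\vee p)\to y\in[0,1]$. Transform the nonzero eigenvalues $\lambda$ of $WW^\top$ to $x=(\lambda-p-m)/(2\sqrt{pm})$. By Marchenko and Pastur (1967), or Bai and Yin (1988) when $y=0$, their empirical law converges to the density
$$\frac{2\sqrt{1-x^2}}{\pi(1+y+2\sqrt y\,x)}\ge\frac{\sqrt{1-x^2}}{2\pi},\qquad|x|<1.$$
Thus, for each $\delta>0$, at least $c_\delta(m\wedge p)$ eigenvalues of $H$ exceed $1-\delta$.

Let $r=Ld$ for a fixed integer $L$, and take $C_0\ge L/c_\delta$. Represent the top $r$ eigenvectors as $U=\Xi(\Xi^\top\Xi)^{-1/2}$, with $\Xi$ a $p\times r$ standard Gaussian matrix. Put $Y_i=(\Xi_i\Xi_i^\top)^{-1/2}\Xi_i$, so that $YY^\top$ is feasible for (1.2).

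We have $\|Y_i-\Xi_i/\sqrt r\|_F^2\le\|\Xi_i\Xi_i^\top/r-I\|_F^2$. The right sides are independent, with mean $d(d+1)/r$ and variance $O(d^2)$. By Chebyshev's inequality their sum is at most $3p/L$. Also $\|\Xi/\sqrt r-\sqrt{p/r}\,U\|_F^2=O(r)=o(p)$ by Lemma 5.7. Therefore
$$\|Y-\sqrt{p/r}\,U\|_F\le2\sqrt{p/L},\qquad\langle H,YY^\top\rangle\ge(1-\delta-5/\sqrt L)p.$$
Choose $\delta$ and $L$ with $\delta+5/\sqrt L\le\epsilon^2/50$, and then choose $c$ small. ∎

### 6.3 The term $\log(m\wedge n)$

**Proposition 6.3.** *Let $d=1$, $k=m-1$ and $q=k\wedge n\ge(\log n)^4$. Put $L=c_1\log q$ for a sufficiently small universal $c_1$, and define $s>0$ by $s^4=L(s^2+k/n)$. Then $\mathbb P(\text{tight})\to0$ as $n\to\infty$.*

*Proof.* Note that
$$s^2\asymp L+\sqrt{kL/n},\qquad k/s^4\ge cq/L^2\gg\log n.\tag{6.1}$$
Write $A_i=(u_i,N_i)$ with $u_i\sim N(s,1)$. With probability tending to one, the following hold:

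- $\|NN^\top-kI\|/n\le b:=C(1+\sqrt{k/n})$, where $b=o(s^2)$.
- $|\bar u-s|\le1$ and $\sum_iu_i^2\le4ns^2$.
- $|N_i|^2\ge k-C\sqrt{k\log n}$ for every $i$.
- For every $i$, at least $3n/4$ indices $j\ne i$ have $|\langle A_i,A_j\rangle|\ge\sqrt k/20$.

The last assertion follows by conditioning on $A_i$ and applying Hoeffding's inequality.

**Step 1. A certificate forces a margin.** Suppose $g\in\{\pm1\}^n$ is certified. Write $\frac1n\sum_ig_iA_i=(\alpha,y)$, changing the global sign so that $\alpha\ge0$, and put $\beta=|y|$. Then $|\beta^2-k/n|\le b$. Comparison with the all-ones vector gives $\alpha^2\ge\bar u^2-2b$, so $\alpha\in[s/2,2s]$.

Put $\mathcal S=\Lambda-K$. We have
$$0\preceq\mathcal S\preceq\operatorname{diag}(\Lambda_i-k/n+b).$$
The diagonal entries on the right have average $\alpha^2+\beta^2-k/n+b\le5s^2$. So some set $J$ of at least $n/2$ indices has $\|\mathcal S_{JJ}\|\le10s^2$.

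Positivity gives $|\mathcal S_{iJ}|^2\le\mathcal S_{ii}\|\mathcal S_{JJ}\|$, and the left side is at least $k/(1600n)$. Put $\mu=c_0k/(ns^2)$ with $c_0=10^{-5}$. Then $\mathcal S_{ii}\ge4\mu$. By (6.1) and the bound on $|N_i|^2$,
$$g_iu_i\alpha+g_i\langle N_i,y\rangle=\Lambda_i\ge k/n+3\mu\qquad\text{for all }i.\tag{6.2}$$
Round $\alpha$ to a grid in $[s/2,2s]$ of mesh $\mu/(ns)$. The grid eventually has at most $n^2$ points, and (6.2) persists with $2\mu$ in place of $3\mu$.

**Step 2. No sign vector has that margin.** Fix $g$ and a grid value $\alpha$. Then $n\beta^2$ is $\chi_k^2$. Conditionally on $y$ and $u$, the vector $(g_i\langle N_i,y\rangle)_i$ has the law of $(\beta^2+\beta(\zeta_i-\bar\zeta))_i$, with independent standard normal $\zeta_i$.

The mean $\bar\zeta$ is independent of the centered vector. At the cost of a factor $2$, we may require $\bar\zeta\ge0$ and then drop it from the inequalities. Put $X=n\beta^2-k$ and $t=2\mu-X/n$. Summing over all $g$ and all grid values yields
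$$\mathbb P(\text{tight})\le o(1)+2n^2\max_\alpha\mathbb E\Big[\Big(1-\int_{-t}^t\psi\Big)^n;\ |X|\le nb\Big].\tag{6.3}$$
Here $\psi$ is the density of $\xi\sim N(\alpha s,\alpha^2+\beta^2)$, and the integral is signed. Indeed, the two signs at each index contribute $\mathbb P(\xi\ge t)+\mathbb P(-\xi\ge t)$.

On $|X|\le nb$ we have $|t|=o(s^2)$ and $\alpha^2+\beta^2\asymp s^4/L$. On the interval of integration, therefore,
$$e^{-CL}/s^2\le\psi\le e^{-cL}/s^2.$$
If $X\le n\mu$, the integrand in (6.3) is at most $\exp(-2c_0e^{-CL}k/s^4)$.

If $X>n\mu$, it is at most $\exp(2Xe^{-cL}/s^2)\le e^{\theta X/2}$, where $\theta=c_0/(8s^2)$. Since $\mathbb Ee^{\theta X}\le e^{2k\theta^2}$, this case contributes at most
$$\exp(2k\theta^2-\theta n\mu/2)=\exp\big(-c_0^2k/(32s^4)\big).$$
Choose $c_1$ so that $e^{-CL}\ge q^{-1/4}$. By (6.1), the right side of (6.3) is at most $o(1)+4n^2e^{-\sqrt q}$, which tends to zero. ∎

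### 6.4 The term $\log\log n$

**Proposition 6.4.** *Suppose that $md\le n^{1/4}$ and*
$$\phi(s+1)\log n\ge400(\|A\|+\sqrt d).$$
*Then $\mathbb P(\text{tight})\to0$ as $n\to\infty$.*

*Proof.* Put $\delta=n^{-1/4}$. For $[V,v]\in\mathcal O(m,d+1)$ define
$$\Gamma_i=(A_iVV^\top A_i^\top+\delta^2I)^{1/2},\qquad\psi_i(V,v)=\min\{\delta^{-1},\,v^\top A_i^\top\Gamma_i^{-1}A_iv\}.$$
Suppose the relaxation is tight, and choose $V$ whose range contains that of $M$. Since $\Lambda_i^2=A_iMM^\top A_i^\top$, operator monotonicity of the square root gives $\Lambda_i\preceq\|M\|\Gamma_i$. The inequality $\Lambda\succeq DD^\top/n$ then implies
$$\frac1n\sum_i\psi_i(V,v)\le\|M\|\le\|D\|/\sqrt n\le\|A\|+3\sqrt d.\tag{6.4}$$
The last inequality holds with probability tending to one.

Now fix $[V,v]$ and put $\tau=s_{\min}(A_iV)$. Let $\nu$ be a unit normal to the first $d-1$ rows of $A_iV$. Given those rows, the inner product of $\nu$ with the last row is normal, with variance $1$ and mean at most $s$ in absolute value. Hence
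$$\mathbb P(\tau\le t)\ge2t\,\phi(s+1),\qquad0<t\le1.$$
The vector $A_iv$ is independent of $A_iV$. Its component along a bottom left singular vector of $A_iV$ has modulus at least $1/2$ with conditional probability at least $1/2$. Therefore
$$\mathbb E\psi_i\ge\frac18\,\mathbb E\frac1{\tau+\delta}\ge\frac18\int_\delta^1\frac{2t\,\phi(s+1)}{(t+\delta)^2}\,dt\ge\frac{\phi(s+1)\log n}{64}\ge6(\|A\|+\sqrt d).$$
By Hoeffding's inequality, the average of the $\psi_i$ falls below its mean by more than $1$ with probability at most $e^{-2\sqrt n}$.

The hypothesis gives $\|A\|\le\log n$, so $\max_i\|A_i\|\le n$ with probability tending to one. On that event, every $\psi_i$ is $n^C$-Lipschitz in $[V,v]$. An $n^{-C}$-net needs only $\exp(O(md\log n))=e^{o(\sqrt n)}$ points. So the average is at least $6(\|A\|+\sqrt d)-2$ simultaneously for all $[V,v]$. This contradicts (6.4). ∎

### 6.5 Proof of the lower bounds

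*Part 2 of Theorem 2.4.* After rescaling to $\sigma=1$, we have $\|A\|=\kappa s=O(\sqrt{\log\log n})$. On the other hand, $\phi(s+1)\log n$ grows at least as fast as a positive power of $\log n$. Proposition 6.4 applies. ∎

*Theorem 2.2.* Put $k=m-d\ge m/2$ and $q=k\wedge n$. Then $\ell\asymp\max\{d,\log q,4\log\log n\}$. Split the sequence according to which of these three numbers is largest.

If it is $d$, then $d\to\infty$. Apply Proposition 6.2 in dimension $d'=\lfloor d/C_0\rfloor$ with $m'=k+d'$ points. Take all singular values equal to $s$, where $s^2=c(d'+\sqrt{m'd'/n})$.

If it is $\log q$, apply Proposition 6.3 in dimension $d'=1$ with $k+1$ points.

In these two cases, Lemma 6.1 transfers the example to size $d\times m$ whenever $d'<d$. We take $\theta$ sufficiently large for each $n$, which leaves $s$ unchanged.

If it is $4\log\log n$, then $m\le2(\log n)^4$ and $d\le4\log\log n$. Proposition 6.4 applies to $A=s[I,0]$ with $s^2=\log\log n$.

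In all three cases, $s^2\ge c(\ell+\sqrt{m\ell/n})$ and $\mathbb P(\text{tight})\to0$. ∎
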